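# The Strong Macdonald Conjecture by Finite-Dimensional Kähler Identities

Claude

*Autonomous unpublished manuscript*

**Introduction**

This note gives a short proof of the *strong Macdonald conjecture* of Hanlon and Feigin, which is a theorem of Fishel, Grojnowski and Teleman [FGT1], [FGT2]. Both forms of the conjecture are proved, for every reductive Lie algebra, with the ring structure, the weights and the generating cocycles. The main observation is that, in a suitable metric, the Laplacian on the relative Koszul complex of $\mathfrak g[z]/(z^n-\varepsilon)$ depends on $\varepsilon$ only through the factor $1+|\varepsilon|^2$. This follows from the addition formula for the sine. The only outside results needed are two classical theorems on finite-dimensional Lie algebras, stated in (1.1).

**1. The Strong Macdonald Conjecture**

*1.1. Notations*

Throughout, $\mathfrak g$ is a complex reductive Lie algebra of rank $\ell$. Fix a set $\mathcal G$ of $\ell$ homogeneous free generators of $(S\mathfrak g^*)^{\mathfrak g}$. We regard $\Phi\in\mathcal G$ as a symmetric multilinear form, and write $m+1$ for its degree. The numbers $m=m(\Phi)$ are the *exponents* of $\mathfrak g$.

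Let $\xi_a$ be a basis of a compact real form of $\mathfrak g$, orthonormal for an invariant inner product. The constants in $[\xi_a,\xi_b]=\sum_c f_{abc}\xi_c$ are then real and totally skew.

Let $s$ be an odd variable. The cochains dual to $z^k\xi_a$ and $sz^k\xi_a$ in $\mathfrak g[z,s]$ are denoted $\psi^a_k$ and $\sigma^a_k$. They have degrees 1 and 2 and $s$-weights 0 and 1, and both have $z$-weight $k$. (In [FGT1], the weights of cochains carry the opposite sign.) Put $\psi_k=\sum_a\psi_k^a\xi_a$ and $\sigma_k=\sum_a\sigma_k^a\xi_a$. The bracket and the forms $\Phi$ extend to $\mathfrak g$-valued cochains by multiplying coefficients. We abbreviate $\Phi(u,v,\ldots,v)$ to $\Phi(u,v^m)$, and a prime denotes $d/dz$.

The two classical theorems are these.

**(1.1.1) Transgression** ([C]; [GHV], Ch. VI). *$H^*(\mathfrak g)$ is the free exterior algebra on the classes of $\Phi(\psi_0,[\psi_0,\psi_0]^m)$, $\Phi\in\mathcal G$. In particular, $\sum_\Phi(2m+1)=\dim\mathfrak g$.*

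**(1.1.2) Factorization** (Koszul; [HS], Thm. 12). *Let $\mathfrak g$ be a subalgebra of a finite-dimensional Lie algebra $\mathfrak L$, on which it acts semi-simply. If the restriction $H^*(\mathfrak L)\to H^*(\mathfrak g)$ is onto, then $H^*(\mathfrak L)\cong H^*(\mathfrak g)\otimes H^*(\mathfrak L,\mathfrak g)$.*

*1.2. Background*

Hanlon conjectured the cohomology of $\mathfrak g[z]/z^n$ in [H1], and settled the case of the general linear algebras in [H2]. The version for $\mathfrak g[z,s]$, and the spectral sequence leading from it to Hanlon's, are due to Feigin [F1], [F2].

The proof in [FGT1], [FGT2] starts with $\mathfrak g[z,s]$ and has two substantial steps. The Laplacian is first rewritten as a second sum of squares, either through the Nakano identity of [T] or by a long calculation. Its kernel is then determined from the invariant theory of $\mathfrak g[[z,s]]$, using Kostant's results on regular elements. Slofstra [S] extends this method to twisted and parahoric algebras. I know of no other complete proof for general $\mathfrak g$.

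Neither step is needed below. We start with the truncated algebra, and we never compute a Laplacian or a harmonic form. One commutator gives the dimension of the cohomology (1.7), and a count of weights gives its generators (1.8). The super-algebra form follows by taking $n$ large (1.5).

Several ingredients are borrowed.

- The family $\mathfrak g[z]/(z^n-\varepsilon)$ underlies Hanlon's "property M" [H2]. It is used for a *lower* bound on cohomology in [FGT1], (2.3.2).
- The idea of replacing the Killing metric by one of Kähler type comes from [T] and [FGT1]. The passage from commutators to Laplacians is standard Hodge theory, applied to Lie algebras in [FGZ] and [T]. A related finite-dimensional comparison is Kostant's, between $(\mathfrak g,\mathfrak h)$ and $\mathfrak n_-\oplus\mathfrak n_+$ [K]; Evens and Lu [EL] explain it by contraction with a bivector.
- The differential $\delta$ in (1.5) is Feigin's, and its effect on generators is computed in [FGT1], (2.5.4).
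- The cocycles in (1.8) come from Chern–Simons forms [CS]. For the relation of these to current algebras and cyclic homology, see [BFPRW].

I know of no earlier source for the identities (1.7.2), or for the deduction of the super-algebra form from the truncated one.

*1.3. Statements*

For $n\ge1$ and $\Phi\in\mathcal G$, define cochains $e_{\Phi,k}$ on $\mathfrak g[z]/z^n$ by

$$\theta=\sum_{0\le k<n}\psi_kz^k,\qquad \beta=\frac12\sum_{\substack{0<i,j<n\\ i+j\ge n}}[\psi_i,\psi_j]\,z^{i+j-n},\qquad \Phi(\theta',\beta^m)=\sum_{k>0}e_{\Phi,k}\,z^{k-1}.\tag{1.3.1}$$

They are $\mathfrak g$-invariant and do not involve $\psi_0$, so they are cochains relative to $\mathfrak g$.

**(1.3.2) Theorem.** *(i) $H^*(\mathfrak g[z]/z^n)$ is a free exterior algebra on $n\ell$ generators. Each exponent $m$ contributes $n$ of them, of degree $2m+1$ and of $z$-weights $0,\ mn+1,\ mn+2,\ \ldots,\ mn+n-1$.*

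*(ii) The $e_{\Phi,k}$ with $\Phi\in\mathcal G$ and $0<k<n$ are cocycles, and $H^*(\mathfrak g[z]/z^n,\mathfrak g)$ is the free exterior algebra on their classes.* ✠

**(1.3.3) Theorem.** *$H_*(\mathfrak g[z,s],\mathfrak g)$ is a free graded co-commutative co-algebra. Each exponent $m$ contributes to its primitives a copy of $\mathbb C[z]\cdot s^{\otimes(m+1)}$ in total degree $2m+2$ and a copy of $\mathbb C[z]dz\cdot s^{\otimes m}$ in total degree $2m+1$, with the indicated $(z,s)$-weights.* ✠

*1.4. Restatement in cohomology*

Let $W$ be the free graded commutative algebra on the $\psi_k^a$ ($k>0$) and the $\sigma_k^a$ ($k\ge0$). Write $\psi=\sum_{k>0}\psi_kz^k$ and $\sigma=\sum_{k\ge0}\sigma_kz^k$. The Koszul differential of $W$ is the odd derivation with

$$\bar\partial\psi=-\tfrac12[\psi,\psi],\qquad \bar\partial\sigma=-[\psi,\sigma].$$

The invariant part $W^{\mathfrak g}$ is the restricted Koszul complex of $(\mathfrak g[z,s],\mathfrak g)$. Graded by the number of $\psi$'s, it computes $H^*_{res}(\mathfrak g[z],\mathfrak g;S\mathfrak g[z]^*_{res})$. Define

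$$S_\Phi=\Phi(\sigma^{m+1})=\sum_{k\ge0}S_{\Phi,k}\,z^k,\qquad E_\Phi=\Phi(\psi',\sigma^m)=\sum_{k>0}E_{\Phi,k}\,z^{k-1}.\tag{1.4.1}$$

These are cocycles, because $\bar\partial\psi'=-[\psi,\psi']$ and $\Phi$ is invariant.

**(1.4.2) Theorem.** *$H^*(W^{\mathfrak g},\bar\partial)$ is the free graded commutative algebra on the classes of $S_{\Phi,k}$ ($k\ge0$) and $E_{\Phi,k}$ ($k>0$), $\Phi\in\mathcal G$.* ✠

This is Theorem (2.4.3) of [FGT1]. Since the $(z,s)$-weight spaces of $W$ are finite-dimensional, (1.3.3) follows from it by duality.

*1.5. Proof of the super-algebra version*

In this subsection we assume (1.3.2), for all $n$. It is proved independently in (1.6)–(1.8).

Let $A$ be the free graded commutative algebra on *symbols* $S_{\Phi,k}$ and $E_{\Phi,k}$, with the degrees and weights of the cocycles (1.4.1). We must show that the evident map $\varphi:(A,0)\to(W^{\mathfrak g},\bar\partial)$ is a quasi-isomorphism.

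Given $n\ge1$, define an odd derivation $\delta$ of $W$ by $\delta\psi=z^n\sigma$ and $\delta\sigma=0$. It raises $s$-weight by 1, lowers $z$-weight by $n$, and has square zero. It anticommutes with $\bar\partial$, as one sees on generators from $[\sigma,\psi]=-[\psi,\sigma]$ and $[\sigma,\sigma]=0$. We have $\delta S_\Phi=0$ and $\delta E_\Phi=nz^{n-1}S_\Phi+z^nS'_\Phi/(m+1)$, that is,

$$\delta E_{\Phi,k}=0\quad(0<k<n),\qquad \delta E_{\Phi,n+k}=\Big(n+\frac k{m+1}\Big)S_{\Phi,k}\quad(k\ge0).\tag{1.5.1}$$

The same formulas define a differential $\delta$ on $A$, with $\varphi\delta=\delta\varphi$.

**(1.5.2) Lemma.** *For each $n\geq 1$, the map $\varphi:(A,\delta)\to(W^{\mathfrak g},\bar\partial+\delta)$ is a quasi-isomorphism.*

*Proof of Theorem (1.4.2).* On the mapping cone $M=W^{\mathfrak g}\oplus A[1]$, put

$$Q(x,a)=(\bar\partial x+\varphi a,\,0),\qquad \delta(x,a)=(\delta x,\,-\delta a).$$

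The differential $Q$ preserves both weights and does not depend on $n$. By the lemma, $Q+\delta$ is exact for every $n$. We show that $Q$ is exact, by induction on the $s$-weight $p\ge0$.

Let $u$ be a $Q$-cocycle of $s$-weight $p$ and $z$-weight $w$, and choose $n>w$. There are no negative $z$-weights in $M$, so $\delta u=0$. Hence $u=(Q+\delta)v$ for some $v$. Suppose that the component $v_r$ of $v$ of lowest $s$-weight has $r<p$. Then $Qv_r=0$, so by induction $v_r=Qy$ with $y$ of $s$-weight $r$. Replacing $v$ by $v-(Q+\delta)y$ increases $r$. After at most $p$ such steps, $v$ has no component of $s$-weight below $p$, and then $u=Qv_p$. ✠

*Proof of Lemma (1.5.2).* Put $D=\bar\partial+\delta$. Let $N\subset W$ be the subalgebra generated by the $\psi_k^a$ with $0<k<n$. It is stable under $D$, and $N^{\mathfrak g}$ is the Koszul complex of $(\mathfrak g[z]/z^n,\mathfrak g)$. Since

$$D\psi_{n+k}=\sigma_k-\tfrac12\sum_{i+j=n+k}[\psi_i,\psi_j]\qquad(k\geq 0),$$

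$W$ is the tensor product of $N$ with the free algebra on the pairs $\psi^a_j,\ D\psi^a_j$ ($j\ge n$). The second factor has cohomology $\mathbb C$. Setting these pairs to zero therefore gives a $\mathfrak g$-equivariant quasi-isomorphism $\pi:W\to N$. It remains a quasi-isomorphism on invariants, by complete reducibility.

By construction, $\pi\psi'=\theta'$ and $\pi\sigma=\beta$, so $\pi\varphi(E_{\Phi,k})=e_{\Phi,k}$. By (1.5.1), $H^*(A,\delta)$ is the free exterior algebra on the $E_{\Phi,k}$ with $0<k<n$. Thus $\pi\varphi$ is a quasi-isomorphism by (1.3.2.ii), and hence so is $\varphi$. ✠

*1.6. The Koszul complex*

From now on, $n$ is fixed. For $\varepsilon\in\mathbb C$, let $\mathfrak L_\varepsilon=\mathfrak g[z]/(z^n-\varepsilon)$. Thus $\mathfrak L_0$ is the truncated algebra, while evaluation at the $n$th roots of unity identifies $\mathfrak L_1$ with $\mathfrak g^{\oplus n}$. The Koszul complex of $\mathfrak L_\varepsilon$ is the exterior algebra $K$ on the $\psi_k^a$, $0\le k<n$, with differential

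$$d_\varepsilon\psi_k=-\frac12\sum_{i+j=k}[\psi_i,\psi_j]-\frac\varepsilon2\sum_{i+j=k+n}[\psi_i,\psi_j].\tag{1.6.1}$$

As before, $N\subset K$ is generated by the $\psi_k^a$ with $k\ne0$. The relative complex of $(\mathfrak L_\varepsilon,\mathfrak g)$ is $C=N^{\mathfrak g}$.

On $N$, the terms of $d_\varepsilon$ containing $\psi_0^a$ amount to $\psi^a_0$ times the action of $\xi_a$, so they vanish on $C$. Write $\iota_k^a$ for the contraction $\partial/\partial\psi_k^a$, and let $\psi_k^a$ act by left multiplication. Then $d_\varepsilon=\bar\partial+\varepsilon\partial$ on $C$, where

$$\bar\partial=-\frac12\sum_{i+j=k}f_{abc}\,\psi^a_i\psi^b_j\iota^c_k,\qquad \partial=-\frac12\sum_{i+j=k+n}f_{abc}\,\psi^a_i\psi^b_j\iota^c_k.\tag{1.6.2}$$

Here and in (1.7), the indices $a,b,c$ are summed, and $0<i,j,k<n$. Since $d_\varepsilon^2=0$ for every $\varepsilon$,

$$\bar\partial^2=\partial^2=\partial\bar\partial+\bar\partial\partial=0\quad\text{on }C.\tag{1.6.3}$$

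*1.7. The metric and the Laplacian*

Put

$$\mu_k=\sin(\pi k/n)>0,\qquad \lambda_k=\cot(\pi k/n)=-\lambda_{n-k}.$$

Give $N$ the hermitian metric in which the monomials are orthogonal, with each factor $\psi_k^a$ contributing a factor $1/\mu_k$ to the square norm. The adjoints of our operators are then $(\psi_k^a)^*=\mu_k^{-1}\iota_k^a$ and $(\iota_k^a)^*=\mu_k\psi_k^a$. On $C$, let $\Box_\varepsilon=d_\varepsilon d_\varepsilon^*+d_\varepsilon^*d_\varepsilon$.

**(1.7.1) Theorem.** $\Box_\varepsilon=(1+|\varepsilon|^2)\,\Box_0$.

This is a formal consequence of the following Kähler identities.

**(1.7.2) Lemma.** *Let $Y=\frac12\sum_k\lambda_k\,\iota_k^a\iota^a_{n-k}$. On $N$, we have $[Y,\bar\partial]=\partial^*$ and $[Y,\partial]=-\bar\partial^*$.*

*Proof of Theorem (1.7.1).* The operators $Y$, $\bar\partial$ and $\partial$ commute with $\mathfrak g$, so they preserve $C$. By the lemma, so do $\bar\partial^*$ and $\partial^*$. Taking the commutator of $Y$ with the three relations (1.6.3) gives

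$$\partial^*\bar\partial+\bar\partial\partial^*=0,\qquad \bar\partial^*\partial+\partial\bar\partial^*=0,\qquad \partial\partial^*+\partial^*\partial=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial .$$

Now expand $\Box_\varepsilon$, using $d_\varepsilon=\bar\partial+\varepsilon\partial$. ✠

*Proof of Lemma (1.7.2).* For $r=0,1$, let $X_r$ be the operator in (1.6.2) whose sum runs over $i+j=k+rn$, so that $X_0=\bar\partial$ and $X_1=\partial$. Put

$$B_r=\sum_{i+j=k+rn}\lambda_i\,f_{abc}\,\psi_k^c\,\iota_j^b\,\iota_i^a .$$

It suffices to show that $X_r^*=-(-1)^rB_r$ and $[Y,X_r]=B_{1-r}$. Note that $f_{abc}=0$ unless $a,b,c$ are distinct, so the three operators in each term below anticommute.

If $i+j=k+rn$, the addition formula for the sine gives $\mu_k/(\mu_i\mu_j)=(-1)^r(\lambda_i+\lambda_j)$. Hence

$$X_r^*=-\frac{(-1)^r}2\sum_{i+j=k+rn}(\lambda_i+\lambda_j)\,f_{abc}\,\psi_k^c\,\iota_j^b\,\iota_i^a=-(-1)^rB_r,$$

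by the symmetry $(a,i)\leftrightarrow(b,j)$.

Next, $Y$ commutes with all contractions, and $[Y,\psi_i^a]=\frac12(\lambda_{n-i}-\lambda_i)\,\iota^a_{n-i}=\lambda_{n-i}\,\iota^a_{n-i}$. By the same symmetry, the two $\psi$'s in $X_r$ contribute equally to the commutator, so

$$[Y,X_r]=-\sum_{i+j=k+rn}\lambda_{n-i}\,f_{abc}\,\iota^a_{n-i}\,\psi^b_j\,\iota^c_k .$$

Replace $i$ by $n-i$, and interchange $(b,j)$ with $(c,k)$. The range of summation becomes $i+j=k+(1-r)n$. The summand, with its sign, becomes $\lambda_if_{abc}\,\iota_i^a\psi_k^c\iota_j^b=\lambda_if_{abc}\,\psi_k^c\iota_j^b\iota_i^a$. The result is $B_{1-r}$. ✠

**(1.7.3) Corollary.** $\dim H^*(\mathfrak L_0)=2^{n\ell}$ *and* $\dim H^*(\mathfrak L_0,\mathfrak g)=2^{(n-1)\ell}$.

*Proof.* As $C$ is finite-dimensional, $H^*(\mathfrak L_\varepsilon,\mathfrak g)\cong\ker\Box_\varepsilon$, and this kernel does not depend on $\varepsilon$. Evaluation at a root of $z^n-\varepsilon$ retracts $\mathfrak L_\varepsilon$ onto $\mathfrak g$, so (1.1.2) applies and gives $\dim H^*(\mathfrak L_\varepsilon)=2^\ell\dim\ker\Box_0$. For $\varepsilon=1$, the left side is $\dim H^*(\mathfrak g)^{\otimes n}=2^{n\ell}$. ✠

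*1.8. The generating cocycles and proof of (1.3.2)*

It remains to find $n\ell$ odd classes, of the right degrees and weights, whose product is not zero. We construct them for all $\varepsilon$ at once.

Write $d=d_\varepsilon$ and $P=z^n-\varepsilon$. In the notation of (1.3.1), formula (1.6.1) says that the curvature of $\theta$ is

$$F:=d\theta+\tfrac12[\theta,\theta]=P\beta .$$

For $\Phi\in\mathcal G$, the Chern–Simons form of $\theta$ is

$$T_\Phi=\int_0^1\Phi(\theta,F_t^m)\,dt\ \in K^{2m+1}[z],\qquad\text{where } F_t=t\,d\theta+\tfrac{t^2}2[\theta,\theta].$$

It satisfies the usual two identities, the second for some $V\in K[z]$:

$$(m+1)\,dT_\Phi=P^{m+1}\,\Phi(\beta^{m+1}),\qquad T_\Phi'=P^m\,\Phi(\theta',\beta^m)+dV.\tag{1.8.1}$$

To check them, put $\nabla=d+t[\theta,\cdot\,]$. Then $\nabla F_t=0$, $\ \frac{d}{dt}F_t=\nabla\theta$ and $F_t'=t\nabla\theta'$. Invariance of $\Phi$ gives

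$$(m+1)\,d\,\Phi(\theta,F_t^m)=\tfrac d{dt}\Phi(F_t^{m+1}),$$

$$\Phi(\theta,F_t^m)'=\tfrac d{dt}\big(t\,\Phi(\theta',F_t^m)\big)+mt\;d\,\Phi(\theta',\theta,F_t^{m-1}),$$

with the last term absent if $m=0$. Integrating over $t$ gives (1.8.1).

Let $R_\Phi=\sum_{0\le j<(m+1)n}R_{\Phi,j}\,z^j$ be the remainder of $T_\Phi$ on division by $P^{m+1}$. Taking remainders commutes with $d$, so every $R_{\Phi,j}$ is a cocycle, by (1.8.1). Call $R_{\Phi,j}$ *distinguished* if

$$j\in\{0,\ mn+1,\ mn+2,\ \ldots,\ mn+n-1\}.$$

Let $\Pi_\varepsilon\in K$ be the product of all $n\ell$ distinguished cocycles, in a fixed order.

**(1.8.2) Lemma.** *$\Pi_\varepsilon$ lies in the top degree of $K$, and does not depend on $\varepsilon$.*

*Proof.* Its degree is $n\sum_\Phi(2m+1)=n\dim\mathfrak g$, by (1.1.1). Our construction is polynomial in $\varepsilon$. Extend the $z$-weight from $K$ to $K[z,\varepsilon]$ by giving the variables $z$ and $\varepsilon$ the weights $-1$ and $-n$. Then $P$ is homogeneous, and $\theta$, $d\theta$, $T_\Phi$ and $R_\Phi$ all have weight 0. So $R_{\Phi,j}$ has weight $j$, and $\Pi_\varepsilon$ has weight

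$$\sum_\Phi\sum_{0<k<n}(mn+k)=\binom n2\sum_\Phi(2m+1)=\binom n2\dim\mathfrak g .$$

This is already the weight of the product of all the $\psi_k^a$, which spans the top degree of $K$. Hence no positive power of $\varepsilon$ occurs in $\Pi_\varepsilon$. ✠

**(1.8.3) Lemma.** $\Pi_1\ne0$.

*Proof.* Take $\varepsilon=1$. Let $U\subset H=H^*(\mathfrak L_1)$ be the linear span of the distinguished classes.

By (1.8.1), $R_\Phi'\equiv T'_\Phi\equiv dV$ modulo $P^m$. So the polynomial $[R_\Phi]\in H[z]$ has derivative divisible by $P^m$. Its image in $(H/U)[z]$ has no constant term, and has degree at most $mn=\deg P^m$. The derivative of that image must therefore vanish, and so must the image itself. Thus $[R_\Phi(\zeta)]\in U$ for every $\zeta\in\mathbb C$.

Now let $\zeta^n=1$. At $z=\zeta$ we have $P=0$, hence $R_\Phi=T_\Phi$ and $F_t=\frac12(t^2-t)[\theta,\theta]$. So $R_\Phi(\zeta)$ is a non-zero multiple of $\Phi\big(\theta(\zeta),[\theta(\zeta),\theta(\zeta)]^m\big)$. This is the pull-back of the generator in (1.1.1) under the evaluation $\mathfrak L_1\to\mathfrak g$ at $\zeta$. By the Künneth formula, these pull-backs generate $H$.

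Consequently, the $n\ell$ distinguished classes, which are odd, generate an algebra of dimension $2^{n\ell}$. They must generate it freely, so their product is not zero. ✠

*Proof of Theorem (1.3.2).* Take $\varepsilon=0$. By the two lemmas, $\Pi_0$ is a non-zero form of top degree. It is not exact, because $\mathfrak L_0$ is unimodular: $\operatorname{ad}(z^k\xi_a)$ is traceless for $k=0$ and nilpotent for $k>0$.

Every non-zero ideal in a finitely generated exterior algebra contains the product of the generators. So the free exterior algebra on the distinguished cocycles injects into $H^*(\mathfrak L_0)$. By (1.7.3), it is all of $H^*(\mathfrak L_0)$. Since $R_{\Phi,j}$ has degree $2m+1$ and weight $j$, this proves (i).

For (ii), note that $P=z^n$, so $R_\Phi$ is simply a truncation of $T_\Phi$. Comparing coefficients of $z^{mn+k-1}$ in the second identity (1.8.1) gives

$$e_{\Phi,k}\equiv(mn+k)\,R_{\Phi,mn+k}\pmod{dK},\qquad 0<k<n.$$

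Hence these $(n-1)\ell$ relative cochains are cocycles. By (i), their product is not exact in $K$, so it is not exact in the subcomplex $C$. They therefore generate a free exterior subalgebra of $H^*(\mathfrak L_0,\mathfrak g)$, which is the whole algebra by (1.7.3). ✠

In view of (1.5), this also completes the proofs of Theorems (1.4.2) and (1.3.3).
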